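# A short proof of the vanishing viscosity limit for spherically symmetric isentropic gas flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Perepelitsa proved that an artificial viscosity approximation of the spherically symmetric isentropic Euler equations converges to a finite-energy entropy solution. We give a short proof that treats all $\gamma>1$ at once. It includes the reduction of the Young measure, which earlier proofs quote. The main observation is that Tartar's relation expresses the correlation of the normalized entropy kernel as a divided difference. This forces the normalized kernel to be smooth, which is possible only for a Dirac mass.

## 1. Statement and background

Fix $n\ge2$ and $\gamma>1$, and put
$$k=n-1,\qquad \theta=\frac{\gamma-1}2,\qquad \lambda=\frac{3-\gamma}{2(\gamma-1)}>-\frac12,\qquad p(\rho)=\frac{\theta^2}{\gamma}\rho^\gamma .$$
For functions of $r>0$, write $\operatorname{div}f=f_r+kf/r$, $\Delta f=\operatorname{div}(f_r)$ and $d\mu=r^k\,dr$. We use $x_\pm=\max(\pm x,0)$.

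For a state $U=(\rho,m)$, put $u=m/\rho$ and $c=\rho^\theta$. Let $\langle\cdot\rangle$ be the average over $s\in(-1,1)$ with probability density proportional to $(1-s^2)^\lambda$. Then $\langle s^2\rangle=\theta/\gamma$. With $\xi=u+cs$, the weak entropy pairs [LPT] and their geometric source terms are
$$\begin{gathered}\eta_\psi=\rho\langle\psi(\xi)\rangle,\qquad q_\psi=\rho\langle(u+\theta cs)\psi(\xi)\rangle,\\ S_\psi:=m\,\partial_\rho\eta_\psi+\frac{m^2}{\rho}\partial_m\eta_\psi-q_\psi=\theta\rho c\,\big\langle s\,(u\psi'(\xi)-\psi(\xi))\big\rangle .\end{gathered}\tag{1}$$
The choice $\psi=\xi^2/2$ gives $S_\psi=0$ and the energy pair
$$\eta^*=\tfrac12\rho u^2+\frac{p}{\gamma-1},\qquad q^*=u(\eta^*+p).$$
Expressions of the form $\rho G(u,c)$ are set to $0$ when $\rho=0$. The one exception is that $\eta^*=+\infty$ when $\rho=0\ne m$.

The viscous problem on $a<r<b$, with $p_\delta=p+\delta\rho^2$, is
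$$\begin{gathered}\rho_t+\operatorname{div}m=\varepsilon\Delta\rho,\qquad m_t+\operatorname{div}(\rho u^2)+(p_\delta)_r=\varepsilon(\operatorname{div}m)_r,\\ (\rho_r,m)|_{r=a}=(0,0),\qquad(\rho,m)|_{r=b}=(\bar\rho,0),\qquad U|_{t=0}=U_0^\varepsilon .\end{gathered}\tag{2}$$
Data and solutions are extended by zero outside $[a,b]$. A *classical solution* has $\rho>0$, is continuous in $t\ge0$ with values in $H^1(a,b)$, and is smooth up to the boundary for $t>0$.

We assume the following as $\varepsilon\to0$ in $(0,1]$.

* **(H1)** The parameters satisfy $0<a<1<b$, $a\to0$, $b\to\infty$, $0<\delta<\varepsilon$, $0<\bar\rho<1$, and $\bar\rho^\gamma b^n+\delta b^n/\varepsilon\le M$.
* **(H2)** The data $U_0^\varepsilon$ are smooth on $[a,b]$, have positive density and satisfy the boundary conditions. Moreover $U_0^\varepsilon\to U_0$ a.e., and $\int\eta^*(U_0^\varepsilon)\,d\mu\to E_0:=\int_0^\infty\eta^*(U_0)\,d\mu<\infty$.
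* **(H3)** The artificial part of the initial energy vanishes: $\delta\int(\rho_0^\varepsilon)^2\,d\mu\to0$.

**Theorem 1.** Problem (2) has a unique global classical solution $U^\varepsilon$. A subsequence converges to some $U=(\rho,m)$ a.e. and in $L^{p_1}_{\rm loc}\times L^{p_2}_{\rm loc}$ on $\{t\ge0,\ r>0\}$, for all $1\le p_1<\gamma+1$ and $1\le p_2<3(\gamma+1)/(\gamma+3)$. The limit has the following properties.

**(a)** For all $\varphi\in C_c^\infty([0,\infty)^2)$,
$$\iint(\rho\varphi_t+m\varphi_r)\,d\mu\,dt+\int\rho_0\,\varphi(0,\cdot)\,d\mu=0 .$$

**(b)** For all such $\varphi$ with $\varphi(t,0)=0$,
$$\iint(m\varphi_t+\rho u^2\varphi_r+p\operatorname{div}\varphi)\,d\mu\,dt+\int m_0\,\varphi(0,\cdot)\,d\mu=0 .$$

**(c)** The energy $E(t)=\int_0^\infty\eta^*(U(t))\,d\mu$ satisfies $E(t_2)\le E(t_1)\le E_0$ for a.e. $t_1\le t_2$.

**(d)** For every convex $\psi$ of at most quadratic growth,
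$$(r^k\eta_\psi)_t+(r^kq_\psi)_r+kr^{k-1}S_\psi\le0\quad\text{in }\mathcal D'((0,\infty)^2).$$

### Relation to the original statement

This is Theorem 1.1 of [CP15], with two conventions of that paper made explicit.

First, the local spaces refer to compact sets away from $r=0$, as in Lemmas 3.3 and 3.5 there.

Second, (H3) is not printed in that theorem, but its proof uses it. Proposition 2.1 there assumes that the initial energy, including the $\delta$-term, is bounded. Section 3.3 uses that it tends to $E_0$. For $\gamma\ge2$, (H3) follows from (H1) and (H2). In general it cannot be omitted: the Appendix gives a counterexample without it. We need only boundedness in (H3), except for the inequality $E(t_1)\le E_0$.

In other respects Theorem 1 is slightly stronger. It allows $\gamma>3$ and quadratic $\psi$, and it does not require $\varphi_r(t,0)=0$. It also needs no corner compatibility conditions, which affect only the regularity at $(0,a)$ and $(0,b)$.

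### Previous work

LeFloch and Westdickenberg [LW] constructed finite-energy spherically symmetric solutions for $\gamma\le5/3$. Chen and Perepelitsa [CP15] treated (2) for $\gamma\le3$, and Chen and Schrecker [CS] extended the construction to all $\gamma>1$. Schrecker [S] removed the condition $\varphi_r(t,0)=0$ under further restrictions on the parameters. Chen and Wang [CW] treated positive far-field density by a Navier–Stokes approximation.

The proofs in [CP15, CS, S, CW] all quote the Young measure reduction of [CP10]. That result rests in turn on the theory for bounded supports, due to DiPerna [D], Ding, Chen and Luo [DCL], Lions, Perthame and Tadmor [LPT], and Lions, Perthame and Souganidis [LPS]. For general $\gamma<3$, this theory analyses singular products of fractional derivatives of the entropy kernel.

### What is new

1. The reduction is proved directly in §2, by mollification and Fatou's lemma. There are no fractional derivatives, no cases in $\gamma$, and no separate treatment of unbounded supports.
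2. Global solvability of (2) follows from three linear Gronwall inequalities. The maximum principle closes at the Neumann boundary, so the nonlinear higher-order estimate of [CP15] is not needed.
3. One pointwise inequality controls all terms involving $\rho^3$. It replaces Lemma 3.2 and the iteration in Lemma 3.3 of [CP15].
4. We use an entropy that vanishes near the boundary state, so no relative entropies appear. Together with one virial multiplier, it gives the control at $r=\infty$ and $r=0$ that (c) requires.

### Tools

Besides (1), we use local solvability and regularity for semilinear parabolic equations, stated in §3, and two general facts.

**Young measures** [B]. A sequence $U^\varepsilon$ bounded in $L^1_{\rm loc}$ has a subsequence that generates probability measures $\nu_{t,r}$. If $F$ is continuous and $F(U^\varepsilon)$ is locally equi-integrable, then $F(U^\varepsilon)\rightharpoonup\int F\,d\nu_{t,r}$. For lower semicontinuous $F\ge0$, the corresponding Fatou inequality holds. If a.e. $\nu_{t,r}$ is a Dirac mass, a further subsequence converges a.e.

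**The div–curl lemma, combined with Murat's lemma** [M, T]. Let $(\eta_i^\varepsilon,q_i^\varepsilon)$, $i=1,2$, converge weakly in $L^P_{\rm loc}$ of a planar domain, with $P>2$. Suppose that
$$\partial_t\eta_i^\varepsilon+\partial_rq_i^\varepsilon=\partial_rF_i^\varepsilon+G_i^\varepsilon,$$
where $F_i^\varepsilon\to0$ in $L^{4/3}_{\rm loc}$ and $G_i^\varepsilon$ is bounded in $L^1_{\rm loc}$. Then $\eta_1^\varepsilon q_2^\varepsilon-\eta_2^\varepsilon q_1^\varepsilon$ converges in distributions to the same expression in the weak limits.

## 2. Reduction of the Young measure

In this section a bar denotes integration in $U$ against $\nu$, and $\xi$ is an independent real variable.

**Proposition 2.** Let $\nu$ be a probability measure on $\{\rho\ge0\}$ with $\overline{\rho^{\gamma+1}+\eta^*}<\infty$. Suppose that
$$\overline{\eta_{\psi_1}q_{\psi_2}-\eta_{\psi_2}q_{\psi_1}}=\overline{\eta_{\psi_1}}\;\overline{q_{\psi_2}}-\overline{\eta_{\psi_2}}\;\overline{q_{\psi_1}}\qquad\text{for all }\psi_1,\psi_2\in C_c^\infty(\mathbb R).\tag{3}$$
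Then $\nu$ is a Dirac mass.

*Proof.* **Step 1: a divided difference.** Let $I_U=(u-c,u+c)$, which is empty when $\rho=0$. Define
$$\chi(\xi)=C_\lambda\,(c^2-(\xi-u)^2)^\lambda\quad\text{on }I_U,\qquad\chi=0\quad\text{elsewhere},$$
with $C_\lambda$ chosen so that $\int\chi\,d\xi=\rho$. Then
$$\eta_\psi=\int\psi\chi\,d\xi,\qquad q_\psi=\int\psi\,(\theta\xi+(1-\theta)u)\chi\,d\xi .$$
Put $f=\overline\chi$ and $g=\overline{(\theta\xi+(1-\theta)u)\chi}$. The moment bound gives $f,g\in L^1(\mathbb R)$ and $\overline{\chi(\xi)\chi(\xi')}\in L^1(\mathbb R^2)$. So (3) says that
$$\theta(\xi'-\xi)\,\overline{\chi(\xi)\chi(\xi')}=f(\xi)g(\xi')-f(\xi')g(\xi)\quad\text{a.e.}$$

Let $\Omega$ be the union of the open intervals $I_U$ over $U\in\operatorname{supp}\nu$. The kernel $\chi$ is positive and jointly continuous on $\{(U,\xi):\xi\in I_U\}$. Hence $f$ is locally bounded away from zero on $\Omega$. The functions $X=\chi/f$ and $V=g/(\theta f)$ are therefore locally integrable on $\Omega$, and
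$$\overline{X(\xi)X(\xi')}=\frac{V(\xi')-V(\xi)}{\xi'-\xi}\qquad\text{a.e. on }\Omega\times\Omega .\tag{4}$$

**Step 2: for $\nu$-a.e. $U$, the function $X$ is smooth on $\Omega$.** Fix $0\le\zeta\in C_c^\infty(\Omega)$. The function $G(x)=\int\zeta(\xi-x)V(\xi)\,d\xi$ is smooth near $0$. By (4), for a.e. small $(x,y)$,
$$\int\zeta(\xi)\,\overline{X(\xi+x)X(\xi+y)}\,d\xi=\frac{G(y)-G(x)}{y-x}=\int_0^1G'(x+\tau(y-x))\,d\tau=:H(x,y).$$
The function $H$ is smooth near $(0,0)$.

Let $\phi_h$ be a standard mollifier and put $X_h(\xi)=\int X(\xi+x)\phi_h(x)\,dx$. For every $j$ and all small $h$, Fubini's theorem and integration by parts give
$$\overline{\int\zeta\,|X_h^{(j)}|^2\,d\xi}=\iint\phi_h^{(j)}(x)\phi_h^{(j)}(y)\,H\,dx\,dy=\iint\phi_h(x)\phi_h(y)\,\partial_x^j\partial_y^jH\,dx\,dy\le C_{j,\zeta}.$$
Take a sequence $h\to0$. By Fatou's lemma, $\liminf\int\zeta|X_h^{(j)}|^2\,d\xi<\infty$ for $\nu$-a.e. $U$. For these $U$ we have $X^{(j)}\in L^2_{\rm loc}(\{\zeta>0\})$. Using countably many $\zeta$ and all $j$, we conclude that $X$ has a representative in $C^\infty(\Omega)$.

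**Step 3: conclusion.** Take $U\in\operatorname{supp}\nu$ with $\rho>0$ and $X$ smooth. Suppose that an endpoint $z$ of $I_U$ lies in $\Omega$. Since $X$ vanishes on one side of $z$, it vanishes to infinite order at $z$. Hence, for every $N$,
$$\int_{z-h}^{z+h}\chi\,d\xi=\int_{z-h}^{z+h}fX\,d\xi\le C_Nh^N\|f\|_{L^1}.$$
This is impossible, because the left side is comparable to $h^{\lambda+1}$. So $I_U$ is a connected component of $\Omega$.

There are countably many components, and $I_U$ determines $U$. Thus the restriction of $\nu$ to $\{\rho>0\}$ consists of atoms with disjoint intervals. Suppose $U$ is such an atom, of mass $\alpha$. On $I_U$ we have $f=\alpha\chi$ and $V=\xi+\text{const}$. So (4) reads $1/\alpha=1$, and $\nu$ is the Dirac mass at $U$.

If there is no such atom, $\nu$ is carried by $\{\rho=0\}$. Then $\overline{\eta^*}<\infty$ makes it the Dirac mass at $(0,0)$. ∎

Dividing Tartar's relation by $f(\xi)f(\xi')$ goes back to [LPT, LPS]. Step 2 is suggested by Loewner's theorem [L] that a function with a positive semidefinite divided-difference kernel is analytic. We have not used that theorem.

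## 3. The viscous problem

From now on we usually drop the superscript $\varepsilon$. Unless another measure is shown, $\int$ means $\int_a^b d\mu$ and $\iint$ means $\int_0^T\!\int_a^b d\mu\,dt$. Put
$$e=\eta^*+\delta\rho^2,\qquad D=\rho\,(u_r^2+c_r^2+ku^2/r^2).$$

### Identities

Let $\varphi(t,r)$ vanish near $r=b$. Integration by parts in (2) gives
$$\frac d{dt}\int\rho\varphi=\int(\rho\varphi_t+m\varphi_r+\varepsilon\rho\Delta\varphi)+\varepsilon a^k(\rho\varphi_r)|_{r=a}.\tag{5}$$
If also $\varphi|_{r=a}=0$, then
$$\frac d{dt}\int m\varphi=\int\big(m\varphi_t+\rho u^2\varphi_r+p_\delta\operatorname{div}\varphi+\varepsilon m(\operatorname{div}\varphi)_r\big).\tag{6}$$

Let $\psi'$ be Lipschitz, and omit the subscript $\psi$ in (1). Differentiation gives $\eta_m=\langle\psi'(\xi)\rangle$ and
$$Q:=\nabla^2\eta(U_r,U_r)=\rho\big\langle\psi''(\xi)(u_r+sc_r)^2\big\rangle+\theta(\theta+1)\rho^{\theta-1}\rho_r^2\,\big\langle s(\psi'(\xi)-\psi'(u))\big\rangle .$$
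Consequently
$$|Q|\le C_\psi D,\qquad\sqrt\rho\,|(\eta_m)_r|\le C_\psi\sqrt D,\qquad Q\ge0\ \text{ if $\psi$ is convex}.\tag{7}$$
Since $(\operatorname{div}m)_r=\Delta m-km/r^2$, the chain rule gives
$$\eta_t+\operatorname{div}q+\frac krS=\varepsilon\Delta\eta-\varepsilon Q-\frac{\varepsilon k}{r^2}m\eta_m-\delta(\rho^2)_r\eta_m .\tag{8}$$
For $\psi=\xi^2/2$ we have $Q=\rho(u_r^2+c_r^2)$. Adding $2\delta\rho$ times the mass equation, we obtain
$$e_t+\operatorname{div}(q^*+2\delta\rho m)=\varepsilon\Delta e-\varepsilon D-2\varepsilon\delta\rho_r^2 .\tag{9}$$

**Lemma 3 (energy).** Assume (H1). While a classical solution exists,
$$\int e(t)+\varepsilon\int_0^t\!\!\int D\le\mathcal E:=2\int e(0)+C(n,\gamma,M).\tag{10}$$
For $a\le\sigma<b$ it also satisfies
$$\varepsilon\int_0^t\sup_{r\ge\sigma}\rho^{2\gamma}\,d\tau\le2t+C\sigma^{-2k}\mathcal E^2 .\tag{11}$$

*Proof.* Let $h(\rho)=p/(\gamma-1)+\delta\rho^2$. When (9) is integrated in $r$, the only boundary term is
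$$\varepsilon b^kh'(\bar\rho)\rho_r(t,b)=h'(\bar\rho)\frac d{dt}\int\rho .$$
By (H1), $0\le h'(\bar\rho)\le Cb^{-n(1-1/\gamma)}$. By Hölder's inequality, $\int\rho\le Cb^{n(1-1/\gamma)}(\int e)^{1/\gamma}$. So the left side of (10) is at most $\int e(0)+C(\int e(t))^{1/\gamma}$, and Young's inequality gives (10).

Next, $|(\rho^\gamma)_r|\le C\sqrt{eD}$. Integrating from $b$, we get $\rho^\gamma\le1+C\sigma^{-k}(\int e)^{1/2}(\int D)^{1/2}$ for $r\ge\sigma$. This gives (11). ∎

### Global existence

Here $\varepsilon$ is fixed, and constants may depend on it.

For $Y=(\rho-\bar\rho,m)$, problem (2) reads $Y_t+\varepsilon AY=\mathcal N(Y)$. The operator $A=-(\Delta,\partial_r\operatorname{div})$, with the boundary conditions of (2), is positive and self-adjoint on $L^2(d\mu)^2$. Its form norm $\|A^{1/2}Y\|_2$ is equivalent to the $H^1$ norm. The map $\mathcal N:H^1\to L^2$ is Lipschitz on sets where $\|Y\|_{H^1}$ and $\|1/\rho\|_\infty$ are bounded.

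Standard semilinear theory [H, Ch. 3] gives a unique local solution, which continues as long as these two quantities stay bounded. By linear Schauder theory [LSU, Ch. IV] it is smooth for $t>0$. For compatible data it is also $C^{2+\beta,1+\beta/2}$ up to $t=0$. It remains to bound the two quantities on bounded time intervals.

**Upper bounds.** We use Riemann invariants, as in [CP15, CS]. Put
$$\alpha=\sqrt{p_\delta'(\rho)},\qquad\Gamma(\rho)=\int_0^\rho\frac{\alpha(y)}y\,dy\ \ge c,\qquad W_\pm=\Gamma\pm u .$$
For $\mathcal L=\partial_t+(u-2\varepsilon\rho_r/\rho)\partial_r-\varepsilon\Delta$, equations (2) give
$$\mathcal Lu+\alpha\Gamma_r=-\frac{\varepsilon ku}{r^2},\qquad\mathcal L\Gamma+\alpha u_r=-\frac{k\alpha u}r-\varepsilon\frac{(\rho\alpha)'}{\rho^2}\rho_r^2 .$$
Since $\rho\alpha$ increases with $\rho$, it follows that $(\mathcal L\pm\alpha\partial_r)W_\pm\le C(1+\rho^\gamma)|u|$.

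Let $Z(t)=\max_{r,\pm}W_\pm=\max_r(\Gamma+|u|)$. This function is locally Lipschitz for $t>0$. For a.e. $t$, its derivative equals $\partial_tW_\pm$ at any maximizer. There are three possibilities.

* At an interior maximizer, $\partial_rW_\pm=0$ and $\partial_r^2W_\pm\le0$.
* At $r=a$ we have $W_+=W_-$, so both are maximal and both have $\partial_rW_\pm\le0$. These two derivatives sum to $2\Gamma_r=0$. So again $\partial_rW_\pm=0$ and $\partial_r^2W_\pm\le0$.
* At $r=b$ we have $\partial_tW_\pm=0$.

Thus $Z'\le C(1+\|\rho\|_\infty^\gamma)Z$. By (11) with $\sigma=a$ and Gronwall's inequality, $\rho$ and $u$ are bounded.

**The $H^1$ bound.** Since $(\rho u^2)_r=2um_r-u^2\rho_r$, we now have $\|\mathcal N(Y)\|_2\le C(1+\|Y\|_{H^1})$. Testing the equation with $AY$ gives
$$\frac d{dt}\|A^{1/2}Y\|_2^2\le C(1+\|A^{1/2}Y\|_2^2).$$

**The lower bound.** Let $\Phi(\rho)=\rho^{-2}+2\rho/\bar\rho^3$. Since $\Phi'(\bar\rho)=0$, there are no boundary terms in
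$$\frac d{dt}\int\Phi(\rho)=\int\Phi''(\rho)\rho_r(m-\varepsilon\rho_r)\le\frac1{4\varepsilon}\int\Phi''(\rho)m^2\le C\int\Phi(\rho).$$
So $\|1/\rho\|_2$ is bounded, and hence so is $|\log(\rho/\bar\rho)|\le C\|\rho_r\|_2\|1/\rho\|_2$.

This proves global existence and uniqueness.

## 4. Uniform estimates

Fix $T>0$, and let $K$ be any compact interval in $(0,\infty)$. Constants are now independent of small $\varepsilon$, and $o(1)$ refers to $\varepsilon\to0$. By (H2) and (H3), $\mathcal E\le C$. In particular $U^\varepsilon(t)$ is bounded in $L^\gamma(d\mu)\times L^{2\gamma/(\gamma+1)}(d\mu)$.

### The error terms

For $r\ge\sigma$ we have $\rho^3\le1+\rho^\gamma\sup_{r\ge\sigma}\rho^{2\gamma}$. Lemma 3 therefore gives $\iint_{\sigma<r<R}\rho^3\le C_\sigma(R^n+1/\varepsilon)$. By Cauchy–Schwarz and (H1),
$$\varepsilon\iint_K\rho^3\le C,\qquad\delta\iint_{r>\sigma}\rho^{3/2}\big(\sqrt D+\sqrt{\eta^*}\big)\le C_\sigma\frac\delta\varepsilon b^{n/2}\to0 .\tag{12}$$

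Let $\psi$ be convex, with $\psi'$ Lipschitz and $\psi(0)=\psi'(0)=0$. Then $0\le\eta\le C\eta^*$ and $|\eta_m|\le C(|u|+c)$. Let $\varphi(t,r)\ge0$ be bounded in $C^2$ and vanish for $r\le\sigma$. Assume either that $\varphi$ vanishes for large $r$, or that $\psi=0$ on $[-1,1]$. In the second case $\eta$ and $q$ vanish near the state $(\bar\rho,0)$. In both cases, testing (8) with $\varphi$ produces no terms at $r=b$, and we get
$$\Big[\int\eta\varphi\Big]_0^T-\iint\Big(\eta\varphi_t+q\varphi_r-\frac krS\varphi\Big)\le o(1).\tag{13}$$
Indeed, $Q\ge0$, and the terms $\varepsilon\eta\Delta\varphi$ and $\varepsilon\varphi m\eta_m/r^2$ contribute $O(\varepsilon)$. The remaining term $\delta\iint\rho^2\operatorname{div}(\varphi\eta_m)$ tends to $0$ by (7) and (12).

### The density

**Lemma 4.** We have $\iint_K\rho^{\gamma+1}\le C$ and $\iint_K\rho_r^2/\rho\le C\varepsilon^{-3/2}$.

*Proof.* Take $0\le\omega\in C_c^\infty(0,\infty)$ with $\omega=1$ on $K$.

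For the first bound we use the mass potential, as in [LW, CP10]. Let $N=r^{-k}\int_a^r\rho\,d\mu$. It is bounded on $\operatorname{supp}\omega$, and satisfies $\operatorname{div}N=\rho$ and $N_t=\varepsilon\rho_r-m$. Take $\varphi=\omega N$ in (6). The terms $\pm\omega m^2$ cancel, and on $\operatorname{supp}\omega$ the integrand on the right is
$$\omega\rho p_\delta+\varepsilon\omega u(\rho^2)_r+O(e+|m|+\varepsilon\rho^2|u|).$$
Integrate the second term by parts. Since $\int m\varphi$ is bounded, (10) and (12) give
$$\iint\omega\rho p_\delta\le C+C\varepsilon\iint_{\operatorname{supp}\omega}\rho^{3/2}\sqrt D\le C.$$

For the second bound (compare [S]), let $\Phi=\rho\log\rho$. Then
$$\Phi_t+\operatorname{div}(\Phi u)+\rho\operatorname{div}u=\varepsilon\Delta\Phi-\varepsilon\rho_r^2/\rho .$$
Here $|\Phi|+|\Phi u|\le C(1+\eta^*)$ and $|\rho\operatorname{div}u|\le C\sqrt{\rho D}$. Testing with $\omega$ gives $\varepsilon\iint\omega\rho_r^2/\rho\le C\varepsilon^{-1/2}$. ∎

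### The energy flux

Call $w(r)$ a *weight* if it is smooth, nondecreasing, zero near $0$, and equal to $1$ near $\infty$. Test (9) with $1-w$, and use (12) and $e_r(t,a)=0$. For $0\le t_1\le t_2\le T$ this gives
$$\Big[\int(1-w)e\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int w'q^*\le o(1).\tag{14}$$
For $R\ge2$, fix a weight $w_R$ that vanishes on $[0,R]$, equals $1$ on $[R^2,\infty)$, and satisfies $w_R'\le C/(r\log R)$.

The next lemma gives the cubic velocity bound and shows that no energy enters from infinity. Its first part adapts the use of the generator $\xi|\xi|$ in [LPT, LW, CP15].

**Lemma 5.** We have
$$\iint_K\rho(|u|+c)^3\le C,\qquad\lim_{R\to\infty}\limsup_{\varepsilon\to0}\iint w_R'\,(q^*)_-=0 .$$

*Proof.* Let $\eta,q,S$ be generated by $\psi=\frac12(\xi+1)_-^2$, so that $0\le\eta\le\eta^*$. Put
$$v=u+1,\qquad B=\tfrac12\rho c\,\big\langle s_-(c^2s^2-v^2)_+\big\rangle\ge0 .$$
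We first check three pointwise inequalities.

**(i) $S\ge\theta B-C\eta^*$.** We have $u\psi'-\psi=\frac12(v^2-c^2s^2)\mathbf 1_{\{cs<-v\}}-\psi'$. The first term contributes exactly $\theta B$ to $S$, because the range $|cs|<|v|$ is either absent or cancels by oddness. For the second term, $|\langle s\psi'(\xi)\rangle|\le c$.

**(ii) $q^*-2q\ge C^{-1}\rho(|u|+c)^3-C\eta^*$.** Since $\frac12\xi^2-2\psi=\frac12\xi|\xi|+O(|\xi|)$,
$$q^*-2q=\tfrac12\rho\,\big(u\langle\xi|\xi|\rangle+\theta c\langle s\xi|\xi|\rangle\big)+O(\eta^*).$$
Both terms in parentheses are nonnegative. The first is positive if $u\neq0$, and the second is positive if $c>0$. Their sum is continuous and homogeneous of degree $3$ in $(u,c)$, which proves (ii).

**(iii) $(q^*)_-\le C(B-q+\eta^*)$.** As $\psi$ is nonincreasing, $q\le u\eta\le v\eta$. If $v>0$, then $\psi(\xi)\ne0$ only where $cs_->v$. There $v(cs_--v)^2\le cs_-(c^2s^2-v^2)$. Hence $v_+\eta\le B$, and so
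$$B-q\ge v_-\eta\ge0 .$$
If $u\le-2$, then $v_-\ge|u|/2$, and keeping only $s<0$ in the average gives $\eta\ge\eta^*/8$. So for all $u$ we have $(q^*)_-\le\gamma u_-\eta^*\le2\gamma\eta^*+16\gamma v_-\eta$, which proves (iii).

Now let $w$ be a weight. By (13) and (i),
$$\iint\Big(\frac{k\theta w}rB-w'q\Big)\le\int w\,\eta^*(U_0^\varepsilon)+C\iint\frac wr\eta^*+o(1).\tag{15}$$
Add twice (15) to (14) on $[0,T]$, and use (ii). This gives
$$\iint\Big(w'\rho(|u|+c)^3+\frac wrB\Big)\le C_w .$$
Suitable choices of $w$ give the first assertion, and also $\iint_{r>2}B/r\le C$.

By (H2) and Fatou's lemma on $(0,R)$, we have $\limsup\int_{r>R}\eta^*(U_0^\varepsilon)\le\int_R^\infty\eta^*(U_0)\,d\mu$. Hence (iii) and (15) with $w=w_R$ give
$$\limsup_{\varepsilon\to0}\iint w_R'(q^*)_-\le C\Big(\frac1{\log R}+\frac1R+\int_R^\infty\eta^*(U_0)\,d\mu\Big),$$
with $C$ independent of $R$. The right side tends to $0$ as $R\to\infty$. ∎

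### The origin

**Lemma 6.** For $0<\sigma<\frac12$, we have $\limsup_{\varepsilon\to0}\iint_{r<\sigma}e\le C\sigma$, with $C$ independent of $\sigma$.

*Proof.* Choose a smooth $\phi$ with $\phi(r)=r$ on $[0,\sigma]$, $\phi=0$ on $[2,\infty)$, $0\le\phi\le2\sigma$ and $\phi'\ge-C\sigma$. In (6) take the virial multiplier
$$\varphi=(1-a^n/r^n)\,\phi(r).$$
On $(a,\sigma)$ we have $\varphi_r\ge1$ and $\operatorname{div}\varphi=n$, so the viscous term vanishes there. For $r\ge\sigma$ we have $\operatorname{div}\varphi\ge\varphi_r\ge-C\sigma$ and $|(\operatorname{div}\varphi)_r|\le C_\sigma$. Also $|\int m\varphi|\le C\sigma$. Therefore
$$\iint_{r<\sigma}(\rho u^2+np_\delta)\le C\sigma+C_\sigma\varepsilon .$$
Since $e\le C(\rho u^2+p_\delta)$, the lemma follows. ∎

## 5. Passage to the limit

### Strong convergence

Let $\psi\in C_c^\infty(\mathbb R)$. Since $(1-s^2)^\lambda\in L^2(-1,1)$, Cauchy–Schwarz gives $|\langle s\psi(\xi)\rangle|\le Cc^{-1/2}$. From $q=\rho\langle\xi\psi\rangle+(\theta-1)\rho c\langle s\psi\rangle$ we get
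$$|\eta|+|q|\le C\rho(1+\sqrt c).$$
So $\eta$ and $q$ are continuous on $\{\rho\ge0\}$. By Lemma 4, they are bounded in $L^P_{\rm loc}$ along $U^\varepsilon$, with $P=(\gamma+1)/(1+\theta/2)>2$.

Rewrite (8) as
$$\eta_t+q_r=\big(\varepsilon\eta_r-\delta\rho^2\eta_m\big)_r+\Big[\frac kr(\varepsilon\eta_r-q-S)-\varepsilon Q-\frac{\varepsilon k}{r^2}m\eta_m+\delta\rho^2(\eta_m)_r\Big].$$
Here $\eta_m$ is bounded, $|S|\le C(\rho+\eta^*)$, and $|\eta_r|\le C\sqrt\rho\,(\rho_r^2/\rho+D)^{1/2}$. On $(0,T)\times K$, Lemma 4 and (12) give
$$\|\varepsilon\eta_r\|_{L^{4/3}}\le C\varepsilon^{1/4},\qquad\|\delta\rho^2\|_{L^{3/2}}\le C\varepsilon^{1/3}.\tag{16}$$
The square bracket is bounded in $L^1_{\rm loc}$ by (7), (10), (12) and (16).

Let $\nu_{t,r}$ be a Young measure of $U^\varepsilon$. By (10) and Lemma 4, it satisfies the moment bound of Proposition 2 a.e. The div–curl lemma gives (3) a.e. for each pair $\psi_1,\psi_2$. By the moment bound, both sides of (3) are continuous in $\psi_1,\psi_2$ for the supremum norm. So a single null set serves for all pairs.

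By Proposition 2, a.e. $\nu_{t,r}$ is a Dirac mass. Hence $U^\varepsilon\to U$ a.e. along a subsequence. Convergence in the stated spaces follows from Lemmas 4 and 5 and the inequality
$$|m|^{3(\gamma+1)/(\gamma+3)}\le\rho|u|^3+\rho^{\gamma+1}.$$
By Fatou's lemma, the limit has bounded energy and satisfies $\rho(|u|+c)^3\in L^1_{\rm loc}$.

If $G$ is continuous and $|G|\le C(1+|u|+c)^2$, then
$$\rho^\varepsilon G(u^\varepsilon,c^\varepsilon)\to\rho\,G(u,c)\quad\text{in }L^1((0,T)\times K).\tag{17}$$
For bounded $G$ this holds because $\rho G$ is continuous in $U$ and bounded by $C\rho$. In general, truncating $G$ at height $L$ changes $\rho G$ by at most $CL^{-1/2}\rho(1+|u|+c)^3$. By Lemma 5, this error is uniformly small in $L^1$ for large $L$.

### Proof of (a) and (b)

By the energy bound and a.e. convergence, $U^\varepsilon\to U$ and $U_0^\varepsilon\to U_0$ in $L^1$ with weight $r^k$ on bounded sets, including the origin. So (5) gives (a) when $\varphi$ is independent of $r$ near $0$. Likewise (6), (16) and (17) give (b) when $\varphi$ vanishes near $r=0$.

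For general $\varphi$, fix a weight $w$ and apply these cases to
$$\varphi_\sigma=\varphi(t,0)+w(r/\sigma)\big(\varphi(t,r)-\varphi(t,0)\big).$$
As $\sigma\to0$, the functions $\varphi_\sigma$ and their first derivatives stay bounded and converge pointwise for $r>0$. The same holds for $\varphi_\sigma/r$ when $\varphi(t,0)=0$. Dominated convergence gives (a) and (b).

### Proof of (c)

By (16), (17) and Lemma 6, $e^\varepsilon\to\eta^*(U)$ in $L^1(d\mu\,dt)$ on bounded sets, including the origin. Pass to a subsequence such that, for every integer $R\ge2$ and every $t$ outside one null set,
$$\int(1-w_R)\,e^\varepsilon(t)\to E_R(t):=\int_0^\infty(1-w_R)\,\eta^*(U(t))\,d\mu .$$
For such times $t_1\le t_2\le T$, inequality (14) gives
$$E_R(t_2)\le E_R(t_1)+\limsup_{\varepsilon\to0}\iint w_R'(q^*)_- .$$
Let $R\to\infty$. Lemma 5 gives $E(t_2)\le E(t_1)$. The same argument on $[0,t_1]$ gives $E(t_1)\le E_0$, since $\int e^\varepsilon(0)\to E_0$ by (H2) and (H3).

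### Proof of (d)

For affine $\psi$, (d) holds with equality by (a) and (b).

Next let $\psi$ be convex with $\psi'$ bounded and Lipschitz. After subtracting an affine function, we may apply (13). The quantities $\eta,q,S$ all have the form covered by (17), so (d) follows.

Finally, let $\psi$ be convex of at most quadratic growth. Then $|\psi'|\le C(1+|\xi|)$. Truncating and mollifying $\psi'$ gives functions $\psi_j$ of the preceding kind with $\psi_j\to\psi$, $\psi_j'\to\psi'$ a.e., and $|\psi_j'|\le C(1+|\xi|)$. The corresponding quantities (1), evaluated at the limit $U$, converge pointwise. They are dominated by $C\rho(1+|u|+c)^3\in L^1_{\rm loc}$, so (d) holds for $\psi$.

This completes the proof of Theorem 1. ∎

## Appendix. Hypothesis (H3) cannot be omitted

This appendix is not used in the proof above.

**Proposition 7.** Let $n=3$ and $1<\gamma<9/8$. There are parameters and data satisfying (H1) and (H2), with $U_0=0$ and $U_0^\varepsilon=(\bar\rho,0)$ near both endpoints, such that $\|m^\varepsilon\|_{L^{3/2}((0,1)\times K)}\to\infty$ for a fixed compact interval $K\subset(0,\infty)$.

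Such data satisfy all compatibility conditions. Since $3/2<3(\gamma+1)/(\gamma+3)$, the convergence in Theorem 1 fails along every subsequence.

*Proof.* Given $\varepsilon$, take $b=3/\varepsilon$ and $\delta=\varepsilon b^{-3}$. We choose $a$ sufficiently small depending on $\varepsilon$, and then $\bar\rho$ sufficiently small depending on both. The positive constants $C,c_i$ are independent of these parameters.

Put $\ell=a^{1/3}$ and $V=\delta^{1/2}a^{-4/3}$. Then $aV$ and $\ell V^2$ are as large as we wish. Fix $0\le F\in C_c^\infty(1,2)$ with $\int Fr^2\,dr=1$, and take
$$\rho_0^\varepsilon=\bar\rho+\ell a^{-3}F(r/a),\qquad m_0^\varepsilon=0 .$$
Then $\int\eta^*(U_0^\varepsilon)\le C(a^{3-8\gamma/3}+\bar\rho^\gamma b^3)\le\varepsilon$, and (H1) and (H2) hold. Lemma 3 applies with $\mathcal E\le C\ell V^2$.

Kato's inequality for the mass equation gives
$$\frac d{dt}\int(\rho-\bar\rho)_+\le\bar\rho\int_{\rho>\bar\rho}|\operatorname{div}u|\le C\sqrt{\bar\rho}\int\sqrt D .$$
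So for small $\bar\rho$ and $t\le1$ we have $\int\rho\le2\ell$, and hence $\int|m|\le C\ell V$.

Fix a smooth cutoff $0\le\zeta\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By (5) with test function $\zeta(r/2a)$, the mass in $\{r<4a\}$ is at least $\ell/2$ up to time $t_0=c_1a/V$. By Cauchy–Schwarz,
$$\int_0^{t_0}\!\!\int_{r<4a}\frac{p_\delta}r\ge c_2\ell V .$$

Let $\varphi=(1-a^2/r^2)\zeta(r)$ and $\Theta=\operatorname{div}\varphi$. Then $\Theta\ge\varphi_r\ge-C$, and $\Theta=2/r$ for $r\le1$. In particular $|\Theta|\le C/a$, $|\Delta\Theta|\le C$ and $\Theta_r(a)<0$. So (5) with test function $\Theta$ gives $\int_0^t\!\int m\Theta_r\ge-C\ell/a$. Now (6) yields
$$\int m(t)\varphi\ge c_2\ell V-C\ell V^2t-C\ell/a\qquad(t_0\le t\le1).$$
Take $\tau=c_3/V$ with $c_3$ small. Since $t_0/\tau$ is small and $\int|m|\le C\ell V$, we obtain $\int_0^\tau\!\int m\varphi\ge c_4\ell$.

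For fixed $\sigma\in(0,1)$, apply (5) with the test function $\int_r^\infty\varphi(y)\zeta(y/\sigma)\,dy$. This function lies between $0$ and $2\sigma$, has zero derivative at $a$, and has Laplacian $O(1/a)$. Hence
$$\int_0^\tau\!\!\int m\varphi\,\zeta(r/\sigma)\le4\sigma\ell+\frac{C\ell}{aV}.$$
Fix $\sigma\le c_4/16$ and put $K=[\sigma,2]$. Subtracting the last two estimates gives $\int_0^\tau\!\int_K|m|\ge c_4\ell/2$. By Hölder's inequality,
$$\|m\|_{L^{3/2}((0,1)\times K)}\ge c_5\ell V^{1/3}=c_5\delta^{1/6}a^{-1/9},$$
which exceeds $1/\varepsilon$ when $a$ is small enough. ∎
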